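\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}[section]

\title{Efficient Visibly Fair Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'o, Caspari and Khanna show that limiting what participants may report lets a designer meet distributional caps without any visible breach of priority. They also give one system of caps under which this cannot be done efficiently. We ask when it can. A combinatorial condition, which we call a tiling, guarantees a mechanism that is visibly fair, constrained Pareto efficient and group strategy-proof. The condition is also necessary for visible fairness and efficiency alone in four settings: when assignments ignore the reports of lower-ranked participants, when capacities never exclude anyone, when the caps leave some slack, and under type-blind hierarchical caps. With slack, efficiency is attainable exactly when serial dictatorship over eligible positions already meets every cap. No simple criterion covers all cases: for sequentially solvent modular upper-bounds, deciding whether an efficient visibly fair mechanism exists is NEXP-complete.

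\medskip
\noindent\textbf{Keywords:} Matching Theory, Distributional Constraints, Partial Preferences

\noindent\textbf{JEL:} C78, D47, D82
\end{abstract}

\section{Introduction}

An agency that fills posts from a merit list usually also cares about where its recruits end up. If recruits submit full rankings, respect for merit forces serial dictatorship, which may ignore that concern. \citet{BCK}, henceforth BCK, show that the agency can escape by asking for less. Their mechanisms are \emph{visibly fair}: no reported comparison reveals a violation of priority or a wasted seat. Their Theorem~5 meets any sequentially solvent system of caps with a visibly fair and strategy-proof mechanism.

Unreported comparisons can hide Pareto improvements. Theorem~6 of BCK exhibits caps under which no visibly fair mechanism is efficient among the allocations that respect them. That result concerns one instance, and the following cases suggest that the boundary is delicate.

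\medskip
\noindent\textbf{Case 1.} There are three officers and two states with two seats each. At most one officer may serve in the first state. This is the counterexample of BCK.

\medskip
\noindent\textbf{Case 2.} A hardship post with one seat must be filled. Let every officer except the last rank all posts, and let the last rank all posts except that one. The cap can then be met efficiently and with visible fairness, however many officers there are.

\medskip
\noindent\textbf{Case 3.} Doctors are assigned to hospitals, with caps on urban placements and on placements near home. BCK supply a visibly fair mechanism for such a market. Their results do not say whether an efficient one exists.

\medskip
We study the problem behind these cases: \emph{for which constraints is there an efficient visibly fair mechanism?} As in Theorem~6 of BCK, the designer may give each officer any message space of partial orders. We call such a mechanism a \emph{solution}.

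\subsection*{Summary of Results}

First, we construct solutions. A \emph{tiling} divides each officer's states into zones, subject to one separation condition and one counting identity. Every tiling yields a group strategy-proof solution (Theorem~\ref{thm:tiling}).

Second, we prove two converses. For an arbitrary constraint, a solution that ignores lower-ranked officers' reports when placing higher-ranked ones exists exactly when there is a \emph{serial} tiling (Theorem~\ref{thm:sequential}). If capacities never exclude an officer from a state for which she is eligible, then every solution comes from a tiling and is strategy-proof (Theorem~\ref{thm:uncongested}).

Third, we show that impossibility is the rule for caps on groups. Suppose that some admissible allocation leaves room in every state and under every positive cap. Then a solution exists if and only if the caps do nothing beyond fixing eligibility. Under a mild condition, the same conclusion holds without spare seats if officers of one type share a message space. With unrestricted message spaces it holds up to an error that does not grow with the number of officers (Theorem~\ref{thm:types}). For type-blind caps satisfying that condition, which include all hierarchical ones, we obtain an exact criterion (Theorem~\ref{thm:onetype}). It contains Theorem~6 of BCK as a special case and explains the difference between Cases~1 and~2.

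Fourth, we show that these results cannot be extended to one simple criterion for all caps. Existence of a solution is NEXP-complete, even for sequentially solvent systems with unit capacities (Theorem~\ref{thm:nexp}). Hence no criterion has certificates that can be checked in polynomial time, and this conclusion rests on no unproved complexity assumption. Some systems have a solution but none with zonal messages.

\subsection*{Related Literature}

The model is that of BCK, whose notion of fairness is related to the detectable priority reversals of \citet{GPS}. The proof of their Theorem~6 plays two preference profiles with a common truthful report against each other. Lemma~\ref{lem:basic} below is a general form of that step. Their appendix recovers efficiency by letting message spaces depend on earlier assignments, and Theorem~\ref{thm:sequential} says exactly when the same outcome can be reached with fixed ones. Regional caps were studied by \citet{KK}.

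Efficiency under every completion of partial reports is known as necessary Pareto optimality \citep{HMSS,Peters}. Those papers study how to verify it and how to reach it by adaptive queries. Here the message spaces are fixed in advance, and fairness limits what they may reveal. \citet{RA} study group strategy-proof and efficient mechanisms under arbitrary constraints with full reports, where such mechanisms always exist.

When capacities play no role, tilings are a known combinatorial object. Their two conditions are the orthogonality and completeness of an unambiguous product basis. \citet{Dourdent}, extending \citet{KB}, show that these bases correspond to the process functions characterized by \citet{BW}. Related partitions into boxes appear in \citet{KP}, and the eight triples of Example~\ref{ex:cyclic} come from \citet{Bennett}. We add the adjustment for capacities and the proof that fairness and efficiency force this structure. Our hardness proof starts from a theorem of \citet{BFL}.

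\bigskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:model} sets out the model. Section~\ref{sec:tilings} treats tilings, Section~\ref{sec:caps} caps on groups, and Section~\ref{sec:limit} the general problem. Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{app}.

\section{Model and Definitions}\label{sec:model}

The \textbf{officers} $I=\{1,\dots,n\}$ are listed from highest to lowest priority. Each has a strict preference $\succ_i$ over a finite set $S$ of \textbf{states}. State $s$ has $q_s\ge1$ seats, and we write $q(X)=\sum_{s\in X}q_s$. An allocation $a\in S^I$ is \textbf{feasible} if it respects capacities. The states \textbf{available} to $i$ at $a$ are
\[
S^i(a)=\bigl\{s\in S:\ |\{j<i:a_j=s\}|<q_s\bigr\}.
\]

Each message $m_i$ in officer $i$'s \textbf{message space} $M_i$ induces a strict partial order $\succ_{m_i}$ on $S$. If $x\succ_{m_i}y$, we say that $m_i$ \textbf{declares} $x$ above $y$. The message is \textbf{truthful} for $\succ_i$ if ${\succ_{m_i}}\subseteq{\succ_i}$. Every preference must have a truthful message. The \textbf{zonal} message space of a partition $Z_i$ of $S$ consists of all ways to rank each zone completely while making no comparison across zones.

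A \textbf{mechanism} $\psi$ maps message profiles to feasible allocations. An allocation $a$ is \textbf{visibly fair} under $m$ if no $m_i$ declares a state of $S^i(a)$ above $a_i$. This restates the definition of BCK, since a state other than $a_i$ is available to $i$ exactly when it has a vacancy or a lower-ranked occupant. A mechanism is visibly fair if all its outcomes are. It is \textbf{strategy-proof} if no officer gains by departing from a truthful message, whatever the others send. It is \textbf{group strategy-proof} if no coalition can depart from truthful messages so that all its members weakly gain and one strictly gains.

Each officer has a \textbf{type} in a finite set $T$. A \textbf{modular upper-bound system} $H$ is a list of caps $(\Xi_h,S_h,k_h)$, each allowing at most $k_h$ officers with types in $\Xi_h$ to serve in $S_h$. Let $F(H)$ be the set of feasible allocations that respect $H$. The system is \textbf{sequentially solvent} if every assignment of a subset of officers that respects capacities and $H$ extends to a member of $F(H)$.

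More generally, a \textbf{policy} is a nonempty set $F$ of feasible allocations that is closed under exchanging the states of two officers of the same type. Every nonempty set qualifies if each officer is her own type. Officer $i$ is \textbf{eligible} for the states in $E_i=\{a_i:a\in F\}$. Two distinct states are \textbf{interchangeable} for $i$ if two members of $F$ differ only in which of them she receives.

\begin{defi}
A \textbf{solution} for $F$ is a visibly fair mechanism with values in $F$ that is constrained Pareto efficient: whenever $m$ is truthful for a preference profile, no member of $F$ Pareto dominates $\psi(m)$ at that profile.
\end{defi}

We do not require a solution to be strategy-proof. Say that $a$ \textbf{refutes} $b$ under $m$ if $a_i\succ_{m_i}b_i$ for some $i$. Call $x\in E_i$ \textbf{maximal} under $m_i$ if no state of $E_i$ is declared above it. Each $x\in E_i$ is maximal under some message, for instance one that is truthful for a preference with $x$ first.

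\begin{lem}\label{lem:basic}
A mechanism with values in $F$ is constrained Pareto efficient if and only if, for every $m$, $\psi(m)$ refutes every other member of $F$. Moreover, in any solution:
\begin{enumerate}[(a)]
\item if $a\in F$ and each $a_i$ is maximal under $m_i$, then $\psi(m)=a$;
\item if $x$ is maximal under $m_i$ and $x,y$ are interchangeable for $i$, then $x\succ_{m_i}y$.
\end{enumerate}
\end{lem}

\section{Tilings}\label{sec:tilings}

\subsection{A Sufficient Condition}

Fix a partition $Z_i$ of $S$ for each officer. For $a\in F$, let $C_i(a)$ be the set of states in $S^i(a)$ that lie in the same zone of $Z_i$ as $a_i$.

\begin{defi}
The profile $Z=(Z_i)_{i\in I}$ is a \textbf{tiling} of $F$ if:
\begin{enumerate}[label=(T\arabic*)]
\item for all distinct $a,b\in F$, some officer $i$ has $a_i\ne b_i$, $b_i\in C_i(a)$ and $a_i\in C_i(b)$;
\item $\displaystyle\sum_{a\in F}\ \prod_{i\in I}\frac1{|C_i(a)|}=1$.
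\end{enumerate}
\end{defi}

Each allocation is visibly fair on a certain set of zonal message profiles. Condition (T1) makes these sets disjoint, and (T2) then says that they leave no gap.

\begin{thm}\label{thm:tiling}
Let $Z$ be a tiling of $F$. At every profile of zonal messages for $Z$, exactly one member of $F$ is visibly fair. The mechanism that selects it is a group strategy-proof solution.
\end{thm}

\subsection{Sequential Mechanisms}

Officer $i$'s \textbf{menu} at $a\in F$ is
\[
O_i(a)=\{b_i:\ b\in F,\ b_j=a_j\text{ for all }j<i\}.
\]
Under \textbf{constrained serial dictatorship}, each officer in turn takes her best state from her menu. Call $Z$ a \textbf{serial tiling} if $C_i(a)=O_i(a)$ for all $i$ and all $a\in F$.

A serial tiling is a tiling. For (T1), take the first officer at whom $a$ and $b$ differ. For (T2), the summand is the probability of reaching $a$ when each officer draws uniformly from her menu. The mechanism of Theorem~\ref{thm:tiling} is then constrained serial dictatorship.

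A mechanism is \textbf{sequential} if no officer's assignment depends on the messages of lower-ranked officers. Serial dictatorship and the Modular Priority Mechanism of BCK are both sequential.

\begin{thm}\label{thm:sequential}
A policy has a sequential solution if and only if it has a serial tiling. In that case one may take as $Z_i$ the connected components of the graph that joins two states whenever they lie in a common menu of officer $i$.
\end{thm}

\begin{example}[A hardship post]\label{ex:post}
There is one type. State $r$ has one seat, the other states have at least $n$ seats in total, and a cap of $n-1$ applies to $S\setminus\{r\}$. Each of the first $n-1$ officers can take any available state. The last officer's menu is $\{r\}$ if $r$ is empty, and consists of all available states otherwise. We obtain a serial tiling by giving her the zones $\{r\}$ and $S\setminus\{r\}$, and everyone else the single zone $S$. The instance on which BCK show that their mechanism is inefficient (their Example~6.2) has this form, so it does have a solution.
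\end{example}

\subsection{Uncongested Policies}

A policy is \textbf{uncongested} if $E_i\subseteq S^i(a)$ for all $i$ and all $a\in F$. This holds, for example, when the caps keep every state below its physical capacity. The next result places no restriction on the mechanism.

\begin{thm}\label{thm:uncongested}
An uncongested policy has a solution if and only if it has a tiling. Every solution is strategy-proof, and at truthful messages it agrees with the mechanism of some tiling.
\end{thm}

Tilings that are not serial in any order of the officers are needed here.

\begin{example}[Nobody chooses first]\label{ex:cyclic}
Each of three officers has four states of her own, labelled $0,1,+,-$, each with one seat. Let
\[
F=\{000,\ \ 111,\ \ {+}01,\ \ {-}01,\ \ 1{+}0,\ \ 1{-}0,\ \ 01{+},\ \ 01{-}\}.
\]
Give each officer the zones $\{0,1\}$ and $\{+,-\}$, with her ineligible states as singletons. Condition (T1) holds by inspection, and the sum in (T2) is $8\cdot\frac18$. So $F$ has a solution.

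In no solution does some officer always receive her favorite eligible state. By cyclic symmetry, suppose that officer~1 does, and take the tiling given by Theorem~\ref{thm:uncongested}. When her favorite is $+$, the outcome is ${+}01$ whatever the others prefer. So no other eligible state shares a zone with officer~2's state $0$, or with officer~3's state $1$. Applying (T1) to $111$ and $1{+}0$ puts officer~2's states $1$ and $+$ in one zone. Applying it to $000$ and $01{+}$ puts officer~3's states $0$ and $+$ in one zone. When the favorites are $0,+,+$, none of $000$, $01{+}$ and $01{-}$ is visibly fair, a contradiction.
\end{example}

\section{Caps on Groups of Officers}\label{sec:caps}

\subsection{Several Types}

We now allow states to fill up.

\begin{defi}
A policy $F$ is:
\begin{enumerate}[(i)]
\item \textbf{slack} if, for every $i$, any two states of $E_i$ are interchangeable for $i$;
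\item \textbf{linked} if, for every $i$, any two states of $E_i$ are either interchangeable for $i$ or both occupied by officers of her type in some member of $F$;
\item \textbf{inert} if, for every $k$, each assignment of officers $1,\dots,k$ to eligible states within capacities extends to a member of $F$.
\end{enumerate}
\end{defi}

Inertness means that serial dictatorship over eligible states always ends in $F$, so that the policy never has to intervene. The other two conditions are easy to meet.

\begin{prop}\label{prop:conditions}
Let $H$ be sequentially solvent. The policy $F(H)$ is slack if one of its members leaves a vacancy in every state and leaves every positive cap non-binding. It is linked in each of the following cases:
\begin{enumerate}[(a)]
\item every type has at least two officers, and no cap equal to one covers more than one state;
\item there is one type, and any two of the sets $S_h$ are disjoint or nested.
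\end{enumerate}
\end{prop}

Message spaces are \textbf{type-based} if officers of the same type have the same one, as in the constraint-induced spaces of BCK.

\begin{thm}\label{thm:types}
\leavevmode
\begin{enumerate}[(i)]
\item A slack policy has a solution if and only if it is inert.
\item A linked policy has a solution with type-based message spaces if and only if it is inert.
\item If $F(H)$ is linked and has a solution, then no feasible allocation of officers to eligible states exceeds a cap of $H$ by more than $|T|\,|S|$.
\end{enumerate}
\end{thm}

The reason is that efficiency requires almost every officer to be able to declare her favorite state above all others, after which fairness lets her claim it. The bound in (iii) does not involve $n$. In a large linked market with fixed types and states, any cap that could be exceeded by a fixed fraction of the population therefore rules out a solution.

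\begin{example}[Doctors]
Example~5.2 of BCK has three regions, each with one rural and two urban hospitals of capacity four, and nine doctors from each region. At most six doctors per region may stay at home, and at most nineteen doctors may be urban. Send each region's doctors to the next region, three to a hospital. Every hospital keeps a vacancy and no cap binds, so the policy is slack. It is not inert, because the capacities allow everyone to stay at home. Hence no message spaces make visible fairness and efficiency compatible in this market.
\end{example}

\subsection{One Type}

With one type, the error term in Theorem~\ref{thm:types}(iii) gives way to an exact criterion. Write $E$ for the common set of eligible states.

\begin{thm}\label{thm:onetype}
For a linked policy $F$ with one type, the following are equivalent.
\begin{enumerate}[(i)]
\item $F$ has a solution.
\item $F$ has a serial tiling.
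\item Both of the following hold:
\begin{enumerate}[(A)]
\item every assignment of $n-1$ officers to $E$ within capacities extends to a member of $F$;
\item if $x,y$ are interchangeable, then moving an officer from $x$ to a vacant seat at $y$ turns any member of $F$ into a member of $F$.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus a type-blind linked policy can efficiently constrain only the last officer. Condition (A) immediately gives the following.

\begin{coro}\label{cor:onetype}
If $F(H)$ has one type, is linked, and has a solution, then every cap satisfies $k_h\ge\min\{n-1,\ q(S_h\cap E)\}$.
\end{coro}

In Case~1 every admissible allocation occupies both states, so the policy is linked. Its cap is $1<\min\{2,2\}$, and Theorem~6 of BCK follows. Example~\ref{ex:post} shows that the threshold $n-1$ is sharp for every $n\ge2$.

\section{The Limit: No Simple General Criterion}\label{sec:limit}

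The results so far suggest that a policy might have a solution exactly when it has a tiling. This is false. The first step is to see how much modular caps can express.

\begin{lem}\label{lem:encode}
Suppose that all capacities are one, each officer is her own type, and the bipartite graph joining each officer to her eligible states is a forest. Then $F=F(H)$ for a sequentially solvent $H$.
\end{lem}

In particular, Example~\ref{ex:cyclic} lies within the class of constraints that BCK consider. In the next theorem the input lists the officers, types, states, capacities and caps. NEXP denotes nondeterministic exponential time.

\begin{thm}\label{thm:nexp}
Deciding whether $F(H)$ has a solution is NEXP-complete. Hardness holds under polynomial-time many-one reductions, even when $H$ is sequentially solvent and all capacities are one.
\end{thm}

The difficulty comes from transitivity. Suppose that an officer prefers $x$ to $y$ to $w$, and that fairness forbids her to declare $x$ above $w$. She may reveal either of the two adjacent comparisons, but not both. Which one she reveals can depend on the rest of her ranking, so her message space can store an arbitrary Boolean function. The proof uses other officers to test that function.

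\begin{coro}\label{cor:nexp}
Among sequentially solvent systems, the existence of a solution is not characterized by any property in NP. Moreover, some sequentially solvent system has a solution but none with zonal message spaces, and hence no tiling.
\end{coro}

\section{Conclusion}\label{sec:conclusion}

For slack policies, a visibly fair mechanism can be efficient only when serial dictatorship over eligible states would have met the policy anyway. For type-blind linked policies, the designer can in addition constrain the last officer. Uncongested policies admit richer solutions, all of which are tilings. Outside such classes the problem is NEXP-complete.

Three questions remain open. We do not know whether (i) and (ii) of Theorem~\ref{thm:onetype} stay equivalent for one-type policies that are not linked. We do not claim that the constant in Theorem~\ref{thm:types}(iii) is optimal. Finally, Theorem~\ref{thm:nexp} does not settle the complexity of the problem when strategy-proofness is also required.

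\begin{thebibliography}{99}
\bibitem[Babai et~al.(1991)]{BFL}
Babai, L., Fortnow, L. and Lund, C. (1991). Non-deterministic exponential time has two-prover interactive protocols. \emph{Computational Complexity}, 1, 3--40.

\bibitem[Baumeler and Wolf(2016)]{BW}
Baumeler, \"A. and Wolf, S. (2016). Device-independent test of causal order and relations to fixed-points. \emph{New Journal of Physics}, 18, 035014.

\bibitem[Bennett et~al.(1999)]{Bennett}
Bennett, C.~H., DiVincenzo, D.~P., Fuchs, C.~A., Mor, T., Rains, E., Shor, P.~W., Smolin, J.~A. and Wootters, W.~K. (1999). Quantum nonlocality without entanglement. \emph{Physical Review A}, 59, 1070--1091.

\bibitem[B\'o et~al.(2026)]{BCK}
B\'o, I., Caspari, G. and Khanna, M. (2026). Visibly fair mechanisms. arXiv:2506.19176, version of May 2026.

\bibitem[Dourdent et~al.(2025)]{Dourdent}
Dourdent, H., Simonov, K., Leitherer, A., Boghiu, E.-C., Kunjwal, R., Halder, S., Augusiak, R. and Ac\'in, A. (2025). Paradox-free classical non-causality and unambiguous non-locality without entanglement are equivalent. arXiv:2512.23599.

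\bibitem[Greenberg et~al.(2024)]{GPS}
Greenberg, K., Pathak, P.~A. and S\"onmez, T. (2024). Redesigning the US Army's branching process: A case study in minimalist market design. \emph{American Economic Review}, 114, 1070--1106.

\bibitem[Hosseini et~al.(2021)]{HMSS}
Hosseini, H., Menon, V., Shah, N. and Sikdar, S. (2021). Necessarily optimal one-sided matchings. \emph{Proceedings of AAAI}. arXiv:2007.09079.

\bibitem[Kamada and Kojima(2015)]{KK}
Kamada, Y. and Kojima, F. (2015). Efficient matching under distributional constraints: Theory and applications. \emph{American Economic Review}, 105, 67--99.

\bibitem[Kisielewicz and Przes{\l}awski(2008)]{KP}
Kisielewicz, A.~P. and Przes{\l}awski, K. (2008). Polyboxes, cube tilings and rigidity. \emph{Discrete \& Computational Geometry}, 40, 1--30.

\bibitem[Kunjwal and Baumeler(2023)]{KB}
Kunjwal, R. and Baumeler, \"A. (2023). Trading causal order for locality. \emph{Physical Review Letters}, 131, 120201.

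\bibitem[Peters(2022)]{Peters}
Peters, J. (2022). Online elicitation of necessarily optimal matchings. \emph{Proceedings of AAAI}. arXiv:2112.04227.

\bibitem[Root and Ahn(2020)]{RA}
Root, J. and Ahn, D.~S. (2020). Incentives and efficiency in constrained allocation mechanisms. arXiv:2006.06776.

\bibitem[Seiferas et~al.(1978)]{SFM}
Seiferas, J.~I., Fischer, M.~J. and Meyer, A.~R. (1978). Separating nondeterministic time complexity classes. \emph{Journal of the ACM}, 25, 146--167.
\end{thebibliography}

\appendix
\section{Appendix: Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:basic}}

\begin{proof}
Let $a=\psi(m)$ and $b\in F\setminus\{a\}$. If $a_i\succ_{m_i}b_i$, then $i$ is worse off at $b$ under every preference for which $m_i$ is truthful, so $b$ does not dominate $a$. Suppose instead that $a$ does not refute $b$. For each $i$ with $b_i\neq a_i$, the order $\succ_{m_i}$ has a linear extension with $b_i$ above $a_i$. Take any linear extensions for the other officers. At this preference profile $m$ is truthful and $b$ dominates $a$.

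For (a), no member of $F$ can refute $a$, so the outcome must be $a$.

For (b), take $a,b\in F$ that differ only in that $a_i=x$ and $b_i=y$. Let each $j\ne i$ send a message under which $a_j$ is maximal. The outcome is $a$ by (a), and it can refute $b$ only through officer $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tiling}}

\emph{Every tiling yields a group strategy-proof solution.}

\begin{proof}
An allocation $a\in F$ is visibly fair exactly when each $a_i$ is ranked first in $C_i(a)$. If messages are drawn independently and uniformly, this event has probability $\prod_i|C_i(a)|^{-1}$. The events for distinct $a,b$ are disjoint, since the officer given by (T1) would have to rank each of $a_i,b_i$ above the other. By (T2) they cover all message profiles. So exactly one member of $F$ is visibly fair at each profile.

If $a=\psi(m)$ and $b\in F\setminus\{a\}$, the officer given by (T1) declares $a_i$ above $b_i$. Thus $\psi$ is a solution by Lemma~\ref{lem:basic}. If moreover $b=\psi(m')$, that officer declares $b_i$ above $a_i$ under $m'_i$, so $m_i'\ne m_i$. Hence any deviation that changes the outcome includes an officer who is strictly worse off if her original message was truthful.
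\end{proof}

\subsection{Proof of Theorem~\ref{thm:sequential}}

\emph{Sequential solutions exist exactly when serial tilings do.}

\begin{proof}
A serial tiling yields a sequential solution by Theorem~\ref{thm:tiling}. Conversely, let $\psi$ be a sequential solution. Fix $a\in F$, an officer $i$, and a message $m_i$. Let each $j<i$ send a message under which $a_j$ is maximal. By Lemma~\ref{lem:basic}(a) and sequentiality, these officers receive $a_j$ whatever the others send. Officer $i$ then receives some $x\in O_i(a)$ that does not depend on later messages.

Let $y\in O_i(a)\setminus\{x\}$, and take $b\in F$ beginning with $(a_1,\dots,a_{i-1},y)$. Let each $j>i$ send a message under which $b_j$ is maximal. The outcome can refute $b$ only through $i$, so $x\succ_{m_i}y$. Together with visible fairness, this proves the following.
\begin{quote}
Every message of $i$ declares one element of $O_i(a)$ above all the others, and declares no state of $S^i(a)$ above that element.
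\end{quote}
For a truthful message, that element is her best state in $O_i(a)$.

Let $Z_i$ consist of the components described in the theorem. Then $O_i(a)\subseteq C_i(a)$. Suppose that $x_0\in C_i(a)\setminus O_i(a)$, and take a shortest path $x_0,x_1,\dots,x_r$ from $x_0$ to $O_i(a)$. Let $m_i$ be truthful for a preference that begins with $x_0,x_1,\dots,x_r$.

For $k<r$, a menu containing $x_k$ and $x_{k+1}$ contains no earlier vertex of the path, since the path is shortest. Thus $x_k$ is best in that menu, and $x_k\succ_{m_i}x_{k+1}$. By transitivity, $x_0\succ_{m_i}x_r$. But $x_r$ is best in $O_i(a)$ and $x_0\in S^i(a)$, which contradicts the displayed statement. Hence $C_i(a)=O_i(a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uncongested}}

\emph{Every solution for an uncongested policy comes from a tiling.}

\begin{proof}
Theorem~\ref{thm:tiling} gives sufficiency. Let $\psi$ be a solution. Since $F$ is uncongested, each officer always receives a maximal state.

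\underline{Step 1: Incentives.} Let $a=\psi(m)$ and $b=\psi(m_i',m_{-i})$ be distinct. Then $a$ refutes $b$ under $m$. It cannot do so through an officer $j\ne i$, because $b_j$ is maximal under $m_j$. Hence $a_i\succ_{m_i}b_i$, and $\psi$ is strategy-proof.

Call $\{\psi(m_i',m_{-i})_i:m_i'\in M_i\}$ an \emph{option set} of $i$. We have shown that a truthful message obtains the best state of each option set and declares it above the rest of that set. That state is maximal under the message.

\underline{Step 2: Option sets partition $E_i$.} They cover $E_i$ by Lemma~\ref{lem:basic}(a). Suppose that option sets $P,P'$ have $y\in P\cap P'$ and $x\in P'\setminus P$. Take a truthful message for a preference with $x$ first and $y$ second. Step~1 applied to $P'$ shows that it declares $x$ above $y$. Step~1 applied to $P$ shows that $y$ is maximal, a contradiction.

Let $Z_i$ consist of the option sets and the singletons outside $E_i$. For $a\in F$, the set $C_i(a)$ is then the entire zone of $a_i$.

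\underline{Step 3: $Z$ is a tiling.} Fix preferences and truthful messages. By Step~1, an officer's maximal states are exactly the best states of her zones within $E_i$. So $\psi(m)$ gives each officer the best state of some zone. By Lemma~\ref{lem:basic}(a), it is the only member of $F$ that does so.

Under independent uniform preferences, $a\in F$ has this property with probability $\prod_i|C_i(a)|^{-1}$, which gives (T2). If (T1) failed for $a$ and $b$, then for each $i$ the states $a_i,b_i$ would be equal or lie in different zones. Both allocations would then have the property at some preference profile, which is impossible. Hence $Z$ is a tiling, and $\psi$ agrees with its mechanism at truthful messages.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conditions}}

\begin{proof}
No zero cap for $i$'s type covers a state of $E_i$. Starting from the allocation in the first claim, we can therefore move $i$ to any state of $E_i$ and remain in $F(H)$. So the policy is slack.

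Now let $x,y\in E_i$ be distinct. Suppose that $i$'s type has two officers and no cap of one for that type covers both states. Placing those officers at $x$ and $y$ respects capacities and $H$, and this assignment extends by sequential solvency. This proves (a).

For (b), the case $n=1$ is trivial. It remains to consider a cap of one on a set $R$ containing $x$ and $y$. Take a member of $F(H)$ with an officer at $x$. She is alone in $R$. Every capped set that contains $y$ but not $x$ lies inside $R$, is therefore unoccupied, and has a positive cap. So she can move to $y$, and the two states are interchangeable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}}

Call a message of $i$ \textbf{decisive for} $x\in E_i$ if it declares $x$ above every other state of $E_i$. In a solution, an officer who sends such a message receives $x$ whenever $x$ is available to her.

\begin{lem}\label{lem:decisive}
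Consider a solution for a linked policy. For each type and each state $x$ eligible for it, at most one officer of that type lacks a message decisive for $x$. Consequently, if the type has $k$ officers, any list of $k-1$ eligible states can be given to distinct officers of the type so that each has a message decisive for her state.
\end{lem}

\begin{proof}
Let $i\ne j$ have the same type. We first claim:
\begin{equation}\label{eq:swap}
\text{if $u\ne v$ are maximal under $m_i$ and $m_j$ respectively, then $u\succ_{m_i}v$ or $v\succ_{m_j}u$.}
\end{equation}
If $u,v$ are interchangeable, this is Lemma~\ref{lem:basic}(b). Otherwise some $a\in F$ has $a_i=u$ and $a_j=v$. Let every other officer $l$ send a message under which $a_l$ is maximal. The outcome is $a$, and it must refute the allocation in which $i$ and $j$ swap states. This proves \eqref{eq:swap}.

Suppose that both $i$ and $j$ lack a message decisive for $x$. Let $Y_i$ be the set of states $y\ne x$ such that $x$ and $y$ are both maximal under some message of $i$, and define $Y_j$ likewise. These sets are disjoint: a common element $y$ would contradict \eqref{eq:swap} with $u=x$ and $v=y$.

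Let $m_i$ be truthful for a preference that ranks $x$ first and the states of $Y_i$ last. Then $x$ is maximal. Since $m_i$ is not decisive for $x$, it has another maximal state $u$, and $u\in Y_i$. Choose $m_j$ and $v\in Y_j$ in the same way. By disjointness, $i$ prefers $v$ to $u$ and $j$ prefers $u$ to $v$. Both messages are truthful, which contradicts \eqref{eq:swap}.

For the last claim, hand out the listed states one at a time. At least two officers remain at each step, and one of them has the required message.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
If $F$ is inert, then $O_i(a)=E_i\cap S^i(a)$. The zone $E_i$, together with singletons outside it, gives a serial tiling whose message spaces are type-based.

For necessity in (i) and (ii), observe that every officer has a decisive message for each eligible state. In (i) this follows from Lemma~\ref{lem:basic}(b). In (ii) it follows from Lemma~\ref{lem:decisive} for types with several officers. For a type with one officer, being linked means that all her eligible states are interchangeable, so Lemma~\ref{lem:basic}(b) applies again.

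Now assign officers $1,\dots,k$ to eligible states $b_1,\dots,b_k$ within capacities, and let them send the corresponding decisive messages. By induction on $i$, state $b_i$ is available to $i$ and she receives it. The outcome extends the assignment, so $F$ is inert.

For (iii), let $b$ be feasible with $b_i\in E_i$ for all $i$. Permuting officers within types does not change the count under any cap. By Lemma~\ref{lem:decisive}, we may thus assume that every officer outside a set $D$, with $|D|\le|T|$, sends a message decisive for $b_i$. Let the officers in $D$ send any messages, and let $a$ be the outcome. For each state $x$, put
\[
R_x=\{i\notin D:\ b_i=x\ne a_i\}.
\]

Suppose that $R_x\neq\varnothing$. Then $x$ is full at $a$, and its last occupant $k$ precedes every member of $R_x$. Let $X$ be the set of states filled by officers $1,\dots,k$. An officer $i\le k$ outside $D$ with $b_i\notin X$ receives $b_i$. So each of the $q(X)$ occupants of $X$ either belongs to $D$ or has $b_i\in X$. Since $b$ is feasible, at most $|D|$ officers after $k$ have $b_i\in X$. Hence $|R_x|\le|D|$.

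The state $a_n$ is available to everyone, so $R_{a_n}=\varnothing$. Therefore $a$ and $b$ differ for at most $|D|+(|S|-1)|D|\le|T|\,|S|$ officers. Since $a$ respects $H$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:onetype}}

\begin{proof}
With one type, membership in $F$ depends only on the vector counting the officers in each state. Let $V$ be the set of count vectors of members of $F$, and let $e_x$ be the unit vector of state $x$. Theorem~\ref{thm:tiling} shows that (ii) implies (i).

\underline{Part 1: (i) implies (iii).} Let $\mu\le q$ be a count vector of $n-1$ officers supported on $E$. By Lemma~\ref{lem:decisive}, we can give these seats to $n-1$ officers who send decisive messages for them. Call the remaining officer $d$. Whatever she sends, the count vector $\nu$ of the outcome has the following property: for each state $s$, either all $\mu_s$ officers decisive for $s$ receive it, or $s$ is full. Hence $\nu\ge\mu$, which proves (A).

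For (B), let $x,y$ be interchangeable, and suppose that $\mu+e_x\in V$ and $\mu_y<q_y$. Use the same decisive messages. Let $d$ send a truthful message for a preference with $y$ first and $x$ second. By Lemma~\ref{lem:basic}(b), she declares $y$ above $x$.

Let $b\in F$ give the decisive officers their states and give $x$ to $d$. It is not visibly fair, because $y$ has a vacancy. So the outcome differs from $b$ and refutes it. It can do so only through $d$, who must therefore receive $y$. Either $y$ is full, or it holds $d$ and all $\mu_y$ officers decisive for it. In both cases $\nu_y\ge\mu_y+1$. Since $\nu\ge\mu$ and $\nu$ counts $n$ officers, $\mu+e_y=\nu\in V$.

\underline{Part 2: (iii) implies (ii).} Since $q(E)\ge n$, condition (A) gives $O_i(a)=E\cap S^i(a)$ for every $i<n$. Give these officers the zone $E$ and singletons outside it. Give officer $n$ the components of the graph of interchangeable pairs. Then $O_n(a)\subseteq C_n(a)$.

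For the reverse inclusion, it suffices to prove the following. If $\nu\in V$, and $x_0,\dots,x_r$ is a simple path in that graph with $x_0$ occupied and $x_r$ not full, then $\nu-e_{x_0}+e_{x_r}\in V$.

We use induction on $r$. The case $r=1$ is (B). For $r>1$, if $x_1$ is not full, move an officer from $x_0$ to $x_1$ by (B), and then from $x_1$ to $x_r$ by induction. If $x_1$ is full, first move one of its occupants to $x_r$ by induction, and then move an officer from $x_0$ to $x_1$ by (B).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:encode}}

\begin{proof}
Call a partial allocation \emph{good} if it extends to a member of $F$. An \emph{obstruction} is a partial allocation to distinct eligible states that is not good, although all its proper restrictions are. Let $H$ contain a zero cap on each officer's ineligible states. For each obstruction, with officer set $J$ and state set $R$, add the cap $(J,R,|J|-1)$.

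A partial allocation to distinct eligible states violates this cap exactly when it matches $J$ onto $R$. A forest has at most one perfect matching, so this happens exactly when it contains the obstruction. Hence a partial allocation respects capacities and $H$ if and only if it is good. This gives both $F(H)=F$ and sequential solvency.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nexp}}

\emph{Existence of a solution is NEXP-complete.}

\begin{proof}
A solution remains one if we keep only one truthful message for each preference. We can therefore guess a strict partial suborder of every linear order, for every officer. We then check that each resulting profile has a visibly fair member of $F(H)$ that refutes all the others. This takes exponential time, so the problem is in NEXP.

For hardness we use the NEXP-completeness of oracle-3-satisfiability \citep{BFL}. An instance is a Boolean formula $B(\rho,\xi,\alpha)$, where $\rho$ is a bit string, $\xi=(\xi_1,\xi_2,\xi_3)$ consists of three strings of length $\ell$, and $\alpha\in\{0,1\}^3$. The question is whether some $f:\{0,1\}^\ell\to\{0,1\}$ makes $B$ true for all $\rho$ and $\xi$ when $\alpha_p=f(\xi_p)$ for $p=1,2,3$.

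\medskip
\underline{Step 1: A normal form.} Conjoin to $B$ the conditions $\xi_p=\xi_{p'}\Rightarrow\alpha_p=\alpha_{p'}$. We may then ask instead for three functions, with $\alpha_p=f_p(\xi_p)$.

Introduce a variable for each gate of the negated formula. Then replace each variable by one copy per occurrence, joining the copies by a cycle of implications. This gives a formula $\Phi(v)$ in conjunctive normal form, with at most three literals per clause and boundedly many occurrences of each variable. The list $v$ contains designated copies $\hat\xi,\hat\alpha$, and $\Phi$ is satisfiable with $(\hat\xi,\hat\alpha)=(\xi,\alpha)$ exactly when the formula is false at $(\rho,\xi,\alpha)$ for some $\rho$. Put
\[
\Delta(\xi,\alpha,v)\ =\ \neg\Phi(v)\ \vee\ [\xi\ne\hat\xi]\ \vee\ [\alpha\ne\hat\alpha].
\]
The instance is positive exactly when some $f_1,f_2,f_3$ make $\Delta$ true for all $\xi$ and $v$.

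Write $\Delta$ as a disjunction of \emph{terms}, one for each negated clause and two for each compared bit. Let \emph{player} $p\in\{1,2,3\}$ own the variables $\xi_p$ and $\alpha_p$, and let each variable of $v$ be owned by a separate player. Each term has at most three literals, and they have distinct owners. Each variable occurs in boundedly many terms.

\medskip
\underline{Step 2: The market.} All capacities are one, and each officer is her own type. The officers are \emph{blockers}, \emph{helpers} and the players, in that order of priority.

Each player has a private \emph{rest} state. For each variable $u$ that she owns, other than $\alpha_p$, she has two \emph{adjacent} states $u^0,u^1$. The literal $u=e$ is represented by the ordered pair $(u^e,u^{1-e})$. Player $p\in\{1,2,3\}$ also has states $x_p,y_p,w_p$, with $y_p$ adjacent to each of the other two. The literal $\alpha_p=1$ is represented by $(x_p,y_p)$, and $\alpha_p=0$ by $(y_p,w_p)$. A message \emph{declares a pair} if it declares the first entry above the second.

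Add six \emph{extra terms}, each consisting of one of the pairs $(y_p,x_p)$ or $(w_p,y_p)$. Write every term as a list of exactly three pairs, repeating a pair if necessary.

Each term has its own \emph{triple} of helpers, one for each position in the list. Helper $g$ has two states, $g^0$ and $g^1$. For each state $s$ that is either some $g^1$ or a non-rest state of a player, there is a blocker who takes either $s$ or a private rest state.

For each nonempty set $Q$ of helpers we define an allocation $a^Q$. Helpers in $Q$ receive $g^0$, and the others receive $g^1$. Call $Q$ \emph{ordinary} if it is contained in no triple.
\begin{itemize}
\item If $Q$ is the triple of a term, the owner of each pair in the term receives its first entry. The blocker of $g^1$ takes that state for each $g\in Q$.
\item If $Q$ is a proper subset of a triple, let $k$ be the first position in $Q$. The players are placed as for the whole triple, except that the owner of the $k$th pair receives its second entry.
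\item The blocker of a player's state takes it exactly when that player holds an adjacent state.
\item All remaining players and blockers rest. In particular, they all rest if $Q$ is ordinary.
\end{itemize}
These allocations are feasible. Let $F$ be the set of all of them.

\medskip
\underline{Step 3: A positive instance has a solution.} Fix suitable $f_1,f_2,f_3$. Blockers declare nothing, and each helper compares her two states. Each player compares $u^0$ with $u^1$ for each of her variables $u$ other than $\alpha_p$, thereby reporting a value for it. Player $p\in\{1,2,3\}$ also declares exactly one of three pairs: $(y_p,x_p)$, $(w_p,y_p)$, or the pair representing $\alpha_p=f_p(\xi_p)$ at her reported $\xi_p$.

Each message consists of disjoint pairs, so it is a strict partial order. Every preference has a truthful message, because if neither of the first two pairs is truthful, then $x_p\succ y_p\succ w_p$. A player declares only adjacent states above her own, and blockers hold those. So no $a^Q$ is visibly unfair to a player or a blocker.

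Let $Q$ be the set of helpers who declare $g^0$ above $g^1$. If $Q\neq\varnothing$, select $a^Q$. Every helper receives the state she ranks first, so $a^Q$ is visibly fair and refutes every other member of $F$.

If $Q=\varnothing$, some term has all its pairs declared. Indeed, either an extra term does, or the reports give values with $\alpha_p=f_p(\xi_p)$, at which $\Delta$ is true. Select $a^{Q^*}$, where $Q^*$ is the triple of that term. It is visibly fair, because blockers hold $g^1$ for $g\in Q^*$. If $Q'\not\subseteq Q^*$, it refutes $a^{Q'}$ through a helper in $Q'\setminus Q^*$. If $Q'\subsetneq Q^*$, it refutes $a^{Q'}$ through a declared pair. By Lemma~\ref{lem:basic}, this mechanism is a solution.

\medskip
\underline{Step 4: A solution makes the instance positive.} Consider any solution. The two states of a helper $g$ are interchangeable: compare $a^Q$ with $a^{Q\cup\{g\}}$ for an ordinary $Q$ not containing $g$. By Lemma~\ref{lem:basic}(b), each of her messages compares them, and both orders occur.

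Let $Q$ be the set of helpers who declare $g^0$ above $g^1$, and let $a^{Q'}$ be the outcome. Since $g^0$ is always available to $g$, we have $Q\subseteq Q'$. If $g\in Q'\setminus Q$, visible fairness requires a blocker to hold $g^1$, so $Q'$ is a triple. Consequently, whatever the players and blockers send:
\begin{equation}\label{eq:forced}
\text{if $Q$ is ordinary or a triple, then $Q'=Q$; \quad if $Q=\varnothing$, then $Q'$ is a triple.}
\end{equation}

Apply \eqref{eq:forced} to an ordinary $Q$. The blocker of $s$ rests although $s$ is available to her, so none of her messages declares $s$ above her rest state. A message that is truthful for a preference with $s$ first therefore leaves these two states uncompared. Fix such a message for every blocker.

Next apply \eqref{eq:forced} to the triple of the extra term $(w_p,y_p)$. Player $p$ receives $w_p$ while $x_p$ is vacant. So none of her messages declares $x_p$ above $w_p$. By transitivity, none declares both $(x_p,y_p)$ and $(y_p,w_p)$.

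For each player and each assignment of values to her variables other than $\alpha_p$, fix a preference that ranks $u^e$ above $u^{1-e}$ whenever $u=e$. For $p\in\{1,2,3\}$, let it also satisfy $x_p\succ y_p\succ w_p$. Fix a truthful message for each of these preferences. Put $f_p(\xi_p)=1$ if player $p$'s message for $\xi_p$ declares $(x_p,y_p)$, and $f_p(\xi_p)=0$ otherwise. With $\alpha_p=f_p(\xi_p)$, every declared pair that represents a literal represents a true one. No pair of an extra term is declared.

Now take any $\xi$ and $v$. Let the players send the corresponding messages, and let every helper declare $g^1$ above $g^0$. By \eqref{eq:forced}, the outcome is $a^{Q^*}$ for the triple $Q^*=\{g_1,g_2,g_3\}$ of some term. It must refute $a^{\{g_k\}}$ for $k=1,2,3$. It cannot do so through a blocker or a helper. The only player whose state differs is the owner of the $k$th pair, so she declares that pair. Hence the term is not an extra term, and all its literals are true. Thus $\Delta$ holds for all $\xi$ and $v$.

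\medskip
\underline{Step 5: Polynomially many caps.} The eligibility graph is a forest, so Lemma~\ref{lem:encode} gives a sequentially solvent $H$ with $F(H)=F$. It remains to list the obstructions in polynomial time.

Call the assignment of a player or blocker to a non-rest state \emph{active}. Each variable occurs in boundedly many terms, so each active assignment occurs in at most $c$ members of $F$, for an absolute constant $c$. Let $\sigma$ be an obstruction. If it contains an active assignment, at most $c$ further assignments of $\sigma$ suffice to exclude those members. By minimality, $|\sigma|\le c+1$.

Otherwise, let $U$ be the set of helpers whom $\sigma$ does not assign to $g^1$. If $|U|\ge4$, then $U$ is ordinary and $a^U$ extends $\sigma$, which is impossible. So $|U|\le3$. The assignments of helpers to $g^1$ in $\sigma$ already exclude all but the at most seven allocations $a^Q$ with $Q\subseteq U$. By minimality, $\sigma$ has at most seven other assignments.

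There are thus polynomially many candidates. Each can be tested in polynomial time. Indeed, with $U$ defined as above, a partial allocation is good exactly when it is contained either in $a^U$ (if $U\ne\varnothing$) or in one of the polynomially many $a^Q$ with $Q$ not ordinary.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:nexp}}

\begin{proof}
A characterizing property in NP would give $\mathrm{NEXP}\subseteq\mathrm{NP}$ by Theorem~\ref{thm:nexp}. This contradicts the nondeterministic time hierarchy theorem, which implies $\mathrm{NP}\subsetneq\mathrm{NEXP}$ \citep{SFM}.

For the second claim, apply the construction with $\ell=1$ to the formula $\alpha_1=\xi_1$. This instance is positive, so the resulting system has a solution. If a solution had zonal message spaces, the function $f_1$ extracted in Step~4 would be constant, because its value records only whether $x_1$ and $y_1$ share a zone. But Step~4 shows that $f_1(\xi_1)=\xi_1$, a contradiction.
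\end{proof}

\end{document}
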